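\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{\textbf{Homogeneous third-order Hamiltonian operators with five and more components}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study homogeneous third-order Hamiltonian operators with $n\geq 5$ components. For $n=5$ we obtain a complete list of three families, and a 14-parameter canonical form of the generic operator. For $n=6,7$ all operators lie in the closure of one explicit family, with 27 and 41 moduli respectively. The algebraic variety underlying the classification is irreducible if and only if $n\leq 7$. For $n\geq 9$ the operators themselves form more than one irreducible component.
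\end{abstract}

\tableofcontents

\section{Introduction}

Homogeneous Hamiltonian operators go back to Dubrovin and Novikov \cite{DN}. Those of order three with non-degenerate leading coefficient were studied in \cite{Doyle, GP97, BP}. In suitable dependent variables $u^1,\dots,u^n$ they read
\[
P=D\left(g^{ij}D+c^{ij}_ku^k_x\right)D,\qquad g_{iq}g_{jp}c^{pq}_k=\tfrac13(g_{ik,j}-g_{ij,k}),
\]
where $D=d/dx$. Thus $P$ is determined by the metric $g=g_{ij}du^idu^j$. Ferapontov, Pavlov and Vitolo \cite{FPV1} identified $g$ as the Monge metric of a quadratic line complex, showed that the theory is projectively invariant, and classified the operators with $n\leq 3$. In \cite{FPV2} they reached $n=4$, using the following algebraic description.

Let $E$ be a complex vector space with basis $e^1,\dots,e^{n+1}$, let $V=E^*$, and write $e^{ij\dots}=e^i\wedge e^j\wedge\cdots$. We identify $e^{ij}$ with $p^{ij}=u^idu^j-u^jdu^i$, where $u^{n+1}=1$. Juxtaposition of two-forms denotes their symmetric product. By \cite{BP, FPV2}, the operator $P$ is Hamiltonian if and only if
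\begin{equation}\label{main}
g=\phi_{\alpha\beta}A^\alpha A^\beta,\qquad \phi_{\alpha\beta}A^\alpha\wedge A^\beta=0,
\end{equation}
for some $A^1,\dots,A^n\in\Lambda^2E$ and a constant non-degenerate symmetric matrix $\phi$. The tensor $R=\phi_{\alpha\beta}A^\alpha A^\beta\in S^2(\Lambda^2E)$ is uniquely determined by $g$, and projective transformations act on it through $GL(E)$.

Let $\cV_n$ be the variety of all tensors of rank $n$ in the kernel of $S^2(\Lambda^2E)\to\Lambda^4E$. Operators correspond to the open subset $\cH_n\subset\cV_n$ where $\det g\not\equiv0$. The space $A=\langle A^1,\dots,A^n\rangle$ carries a scalar product whose orthonormal bases are those with $R=\sum(A^\alpha)^2$. The condition $\det g\not\equiv 0$ means that the contraction $\iota_v\colon A\to E$ is injective for generic $v\in V$.

The list for $n=4$ was derived from the known orbits of subspaces $A$. For $n=5$ it was noted in \cite[Section 5.5]{FPV2} that admissible subspaces lie on a hypersurface of degree six in a Grassmannian, and an effective classification of orbits was considered very unlikely. To our knowledge, no classification has since been obtained for any $n\geq5$; recent applications such as \cite{LLOV} rely on the low-dimensional lists. The closest result is due to Ferapontov and Manivel \cite{FM}. They considered the second equation in \eqref{main} for four two-forms in six dimensions, proved an irreducibility theorem, and studied the associated Pfaffian cubic surface.

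Our approach is to avoid classifying the subspaces $A$. We use isotropic bases of $A$, in which \eqref{main} becomes linear in some of the forms. To show that nothing is lost in this way we use the Pfaffian cubic for $n=5$, and estimates on ranks of four-vectors for $n\leq7$.

Section~\ref{sec:ex} contains two examples needed in the proofs, and the results are collected in Section~\ref{sec:sum}. Irreducibility is proved in Section~\ref{sec:irr}, and the classification is carried out in Section~\ref{sec:class}.

\section{Examples}\label{sec:ex}

\begin{example}\label{ex1}\rm
A decomposable form has zero exterior square, so
\begin{equation}\label{sec}
R=\sum_{\alpha=1}^n(x_\alpha\wedge y_\alpha)^2,\qquad x_\alpha,y_\alpha\in E,
\end{equation}
always satisfies \eqref{main}. The choice $x_\alpha=e^{n+1}$, $y_\alpha=e^\alpha$ gives a constant metric. Hence a generic choice gives a point of $\cH_n$.

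Let $n\geq 5$, and let the planes $P_\alpha=\langle x_\alpha,y_\alpha\rangle$ be generic. The tangent space to the cone of decomposable forms at $x_\alpha\wedge y_\alpha$ is $P_\alpha\wedge E$. The other $n-1$ forms are independent modulo this space, since $\dim\Lambda^2(E/P_\alpha)\geq n-1$. Therefore \emph{each $x_\alpha\wedge y_\alpha$ is isolated among the decomposable points of $\mathbb{P}(A)$}. As $R$ determines $A$, the tensors \eqref{sec} form a family of dimension $n(2n-1)$.
\end{example}

\begin{example}\label{ex2}\rm
Let $n=8$. Denote the basis of $E$ by $e^*$ and $e^k$, $k\in\mathbb{Z}_8$, and set
\begin{gather*}
c^k=2e^{k+1,k+3}+e^{k+2,k+5}-e^{k+6,k+7},\\
A^k=e^*\wedge e^k+c^k,\qquad R_8=\sum_{k\in\mathbb{Z}_8}A^kA^{k+4}.
\end{gather*}
With $T_j=e^{j,j+2,j+3}$, $Q_j=e^{j,j+1,j+4,j+5}$ and $S_j=e^{j,j+2,j+4,j+6}=-S_{j+2}$, we have
\begin{equation}\label{prod}
c^k\wedge e^{k+4}=2T_{k+1}-T_{k+2}-T_{k+4},\qquad c^k\wedge c^{k+4}=4S_{k+1}-Q_{k+1}+Q_{k+2}.
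\end{equation}
Both expressions sum to zero over $k$, so \eqref{main} holds. At the origin of the chart $u^*=1$ the metric is $\sum du^kdu^{k+4}$. Thus $R_8\in\cH_8$.
\end{example}

\section{Summary of main results}\label{sec:sum}

For a skew-symmetric $6\times6$ matrix $M$ we write $M(p)=\sum_{i<j}M_{ij}p^{ij}$. Let
\[
\omega_1=p^{12},\quad\omega_2=p^{34},\quad\omega_3=p^{56},\quad \omega=\omega_1+\omega_2+\omega_3=J(p).
\]

\noindent{\bf Five-component case} (Theorem~\ref{t1}). {\it Every five-component operator is projectively equivalent to one whose metric belongs to one of three families. The first is
\begin{equation}\label{g1}
\begin{gathered}
g^{(1)}=M_1(p)^2+M_2(p)^2+M_3(p)^2+2\omega M_0(p),\\
M_0=\sum_{i=1}^3\Big(M_iJ^{-1}M_i-\tfrac18\tr\big[(J^{-1}M_i)^2\big]J\Big),
\end{gathered}
\end{equation}
where $M_1,M_2,M_3$ are skew-symmetric and $\tr J^{-1}M_i=0$. The other two are
\begin{equation}\label{g23}
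\begin{gathered}
g=G_{\alpha\beta}du^\alpha du^\beta+2C_\alpha du^\alpha+G^{\alpha\beta}C_\alpha C_\beta,\\
g^{(2)}:\ \ C_\alpha=w_{\alpha1}p^{23}+w_{\alpha2}p^{31}+w_{\alpha3}p^{12}\ \ (\alpha\leq3),\quad C_4=C_5=0,\\
g^{(3)}:\ \ C_\alpha=s_{\alpha\beta}p^{1\beta}.
\end{gathered}
\end{equation}
Here $G$ and $s$ are constant symmetric $5\times5$ matrices, $G$ is invertible with inverse $G^{\alpha\beta}$, and $w$ is a constant traceless $3\times 3$ matrix.}

\medskip
No nonlinear constraints remain on the parameters, apart from the inequalities expressing non-degeneracy. Not all parameters are essential, but for generic operators the redundancy can be removed. Set
\begin{gather*}
c=p^{23}+p^{45}+p^{61}+\kappa\omega,\qquad d_1=\omega_2-\omega_3,\quad d_2=\omega_3-\omega_1,\quad d_3=\omega_1-\omega_2,\\
f_1=p^{63}+\kappa p^{45},\qquad f_2=p^{25}+\kappa p^{61},\qquad f_3=p^{41}+\kappa p^{23},\qquad f_4=f_1,\\
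m_1\in\langle p^{35},p^{36},p^{45},p^{46}\rangle,\quad m_2\in\langle p^{51},p^{52},p^{61},p^{62}\rangle,\quad m_3\in\langle p^{13},p^{14},p^{23},p^{24}\rangle.
\end{gather*}

\noindent{\bf Generic five-component operator} (Theorem~\ref{t2}). {\it A generic five-component operator can be brought, in finitely many ways, to the 14-parameter canonical form
\begin{equation}\label{can}
g=c^2+\sum_{i=1}^3\left(\kappa^2d_i^2+d_i(m_i-2f_{i+1})+\lambda_i\omega_i^2\right),
\end{equation}
where $\lambda_1+\lambda_2+\lambda_3=0$ and the coefficient of $p^{13}$ in $m_3$ equals $1$.}

\medskip
\noindent{\bf Six- and seven-component cases} (Theorem~\ref{t3}). {\it All operators are limits of a single family, which is obtained by solving a system of linear equations. It has 27 projective moduli for $n=6$, and 41 for $n=7$.}

\medskip
\noindent{\bf Eight and more components} (Theorem~\ref{t4}). {\it The variety $\cV_n$ is irreducible if and only if $n\leq7$. For every $n\geq9$ the variety $\cH_n$ is reducible.}

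\section{Four-vectors and irreducibility}\label{sec:irr}

A four-vector $\eta\in\Lambda^4V$ defines the quadratic form $q_\eta(a)=\langle\eta,a\wedge a\rangle$ on $\Lambda^2E$. We call the rank of $q_\eta$ the rank of $\eta$, and denote by $\Sigma_r$ the set of four-vectors of rank $r$.

We shall use the Kruskal--Katona theorem for exterior algebras \cite{AHH}. It concerns the dimensions $h_k$ of the graded pieces of a quotient of an exterior algebra. If $h_k=\binom{a_k}{k}+\binom{a_{k-1}}{k-1}+\cdots$ with $a_k>a_{k-1}>\cdots$, then $h_{k+1}\leq\binom{a_k}{k+1}+\binom{a_{k-1}}{k}+\cdots$.

\begin{proposition}\label{p1}
If $n=\dim V-1\leq7$, then $\dim\Sigma_r<nr/2$ for all $r\geq1$.
\end{proposition}

\begin{proof}
For $n\leq4$ every nonzero four-vector is decomposable and has rank $6$, while $\dim\Lambda^4V\leq5$. The claim follows.

If $\dim V=7$, a volume form identifies $\eta$ with some $\sigma\in\Lambda^3E$, and the rank of $\eta$ is the rank of the map $a\mapsto\sigma\wedge a$. There are nine nonzero orbits \cite{Schouten}; see also \cite{AOP, KW}. We list them with their dimensions. The ranks are read off from the normal forms.
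\[
\begin{array}{l|c|c}
\sigma&\text{dimension}&\text{rank}\\ \hline
e^{123}&13&6\\
e^{123}+e^{145}&20&10\\
e^{124}+e^{135}+e^{236}&25&12\\
e^{123}+e^{456}&26&12\\
e^{123}+e^{145}+e^{167}&21&15\\
e^{125}+e^{136}+e^{147}+e^{234}&28&15\\
e^{123}+e^{456}+e^{147}&31&16\\
e^{123}+e^{456}+e^{147}+e^{257}&34&18\\
e^{123}+e^{456}+e^{147}+e^{257}+e^{367}&35&21
\end{array}
\]
In all cases $\dim\Sigma_r<5r/2$. This settles $n=6$. It also settles $n=5$, since an embedding $V\subset\C^7$ preserves ranks.

Now let $\dim V=8$, and let $X$ be an irreducible component of $\Sigma_r$. It is $GL(V)$-invariant. Write
\[
V=V'\oplus\langle x\rangle,\qquad E'=(V')^*,\qquad \eta=\eta'+x\wedge\theta,\qquad \eta'\in\Lambda^4V',\ \theta\in\Lambda^3V'.
\]
The image of $X$ under $\eta\mapsto\eta'$ contains a dense nonzero $GL(V')$-orbit $O$. Let $O$ have dimension $d$ and rank $r'\leq r$. If $r'=21$, then $\dim X\leq70<7r/2$. Otherwise fix $\eta'\in O$ and let $\Phi=\{\theta:\eta'+x\wedge\theta\in X\}$, so that $\dim X=d+\dim\Phi$. We bound $\Phi$ in two ways.

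Let $K=\ker q_{\eta'}$. If $\theta$ does not annihilate $K\wedge E'$, the block form of $q_\eta$ gives $r\geq r'+2$. So for $r\leq r'+1$ the set $\Phi$ lies in the dual of the degree three part of $\Lambda E'/(K)$. This algebra has $h_2=r'$, and the Kruskal--Katona theorem gives $\dim\Phi\leq\mu$, with $\mu$ as in the table below.

Next, for $\theta\in\Phi$ and $y\in V'$, the substitution $x\mapsto x+ty$ shows that $\eta'+t\,y\wedge\theta\in\overline O$ for all $t$. Hence $V'\wedge\Phi\subset T_{\eta'}O$. Thus the algebra $\Lambda V'/(\Phi)$ has $h_4\geq35-d$ and $h_3\leq35-\dim\Phi$. The same theorem gives $\dim\Phi\leq\ell$ for every $r$, where
\[
\begin{array}{c|cccccc}
r'&6&10&12&15&16&18\\ \hline
\max d&13&20&26&28&31&34\\
\mu&4&10&11&20&20&23\\
\ell&6&15&19&20&25&31
\end{array}
\]
In each column $d+\mu<7r'/2$ and $d+\ell<7(r'+2)/2$. So $\dim X<7r/2$ in both cases.
\end{proof}

Put $N=\binom{n+1}{2}$ and $M=\binom{n+1}{4}$, and let
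\[
Z_n=\Big\{(A^1,\dots,A^n)\in(\Lambda^2E)^n:\ \sum A^\alpha\wedge A^\alpha=0\Big\}.
\]
The linearly independent $n$-tuples form an open subset of $Z_n$. It maps onto $\cV_n$, and the fibres are free $O(n)$-orbits.

\begin{proposition}\label{p2}
For $n\leq7$ the varieties $Z_n$, $\cV_n$ and $\cH_n$ are irreducible, and $\dim\cH_n=nN-M-\binom n2$.
\end{proposition}

\begin{proof}
We use the standard count of points by Gauss sums. Since $Z_n$ is given by $M$ equations, each of its components has dimension at least $nN-M$. Reduce modulo a large prime, so that the dimensions of the $\Sigma_r$, and the number and dimensions of the geometric components of $Z_n$, are preserved. Let $\psi$ be a nontrivial additive character of $\mathbb{F}_q$. Then
\[
\#Z_n(\mathbb{F}_q)=q^{-M}\sum_\eta\Big(\sum_a\psi(q_\eta(a))\Big)^n.
\]
For $\eta$ of rank $r$ the inner sum has absolute value $q^{N-r/2}$. By Proposition~\ref{p1},
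\[
\#Z_n(\mathbb{F}_q)=q^{nN-M}\big(1+O(q^{-1/2})\big).
\]
Let $\mathbb{F}_q$ run through the fields over which all components are defined. The Lang--Weil estimate \cite{LW} shows that there is exactly one component, of dimension $nN-M$. The statements on $\cV_n$ and its nonempty open subset $\cH_n$ follow.
\end{proof}

\section{Classification results}\label{sec:class}

\subsection{Five-component case}

\begin{theorem}\label{t1}
Every five-component homogeneous third-order Hamiltonian operator is projectively equivalent to one with metric \eqref{g1} or \eqref{g23}. Conversely, every non-degenerate metric of these forms defines such an operator. The family $g^{(1)}$ occurs exactly when the Pfaffian does not vanish identically on $A$.
\end{theorem}

We need a result of B\"ohning and von Bothmer \cite{BB}, in the form given in \cite[Theorem 1.1 and Table 1]{BBB}. It lists the $SL(6)$-semistable skew-symmetric $6\times6$ matrices of linear forms on $\mathbb{P}^4$ with zero Pfaffian. Three of the six types involve five independent linear forms. They give the following statement. If $A\subset\Lambda^2\C^6$ is five-dimensional and semistable, and the Pfaffian vanishes on $A$, then in a suitable basis one of the following holds:
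\begin{itemize}
\item[(a)] $A=\langle e^{16}-e^{34},\ e^{15}-e^{24},\ e^{26}-e^{35},\ e^{12},\ e^{45}\rangle$;
\item[(b)] all elements of $A$ have matrices $\left(\begin{smallmatrix}L&0\\0&L'\end{smallmatrix}\right)$;
\item[(d)] all elements of $A$ have matrices $\left(\begin{smallmatrix}0&L\\L&L'\end{smallmatrix}\right)$.
\end{itemize}
Here $L,L'$ are skew-symmetric $3\times3$ blocks, and the labels are those of \cite{BBB}.

\begin{proof}[Proof of Theorem \ref{t1}]
{\bf Case 1: the Pfaffian is not identically zero on $A$.}
Take an orthonormal basis $A^\alpha$ and put $a=\sum t_\alpha A^\alpha$. The cubic $a\wedge a\wedge a$ is harmonic in $t$, because its Laplacian is $6\,a\wedge\sum A^\alpha\wedge A^\alpha=0$. A nonzero harmonic polynomial is not divisible by $\sum t_\alpha^2$. Hence $A$ contains an isotropic element of rank six, which we may take to be $\omega$. Completing it to a basis adapted to the scalar product, we get
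\[
R=a_1^2+a_2^2+a_3^2+2\omega b.
\]
Adding multiples of $\omega$ to the $a_i$ and adjusting $b$, we can assume that the matrices $M_i$ of $a_i$ satisfy $\tr J^{-1}M_i=0$.

Exterior multiplication by $\omega$ is an isomorphism $\Lambda^2E\to\Lambda^4E$. So the equation $2\omega\wedge b=-\sum a_i\wedge a_i$ has a unique solution $b$ for any $a_i$. It remains to check that $b=M_0(p)$, and it suffices to do so for a single form $a_i$. By $Sp(6)$-equivariance and density we may take $a_i=\sum x_j\omega_j$ with $\sum x_j=0$. Then \eqref{g1} gives $b=\sum b_j\omega_j$ with $b_j=x_j^2-\frac14\sum x_k^2$. The required equations $b_j+b_k=-x_jx_k$, $j\neq k$, hold. This is the family $g^{(1)}$.

\medskip
{\bf Case 2: the Pfaffian vanishes on $A$.}
We first exclude the semistable types. Write $v=(y,z)\in\C^3\oplus\C^3$. Then $a(v,v')=0$ for all $a\in A$, where $v'=(y,0)$ for type (b) and $v'=(z,0)$ for type (d). Hence $\iota_v$ has rank at most four, and $\det g\equiv0$. For type (a), number the basis in the order given. The coefficients of $e^{1346}$, $e^{1246}$, $e^{1356}$, $e^{1234}$, $e^{1456}$ in \eqref{main} give $\phi_{11}=\dots=\phi_{15}=0$. So $\phi$ is degenerate.

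Thus $A$ is not semistable. By the Hilbert--Mumford criterion, $E$ has a basis $x_1,\dots,x_6$ with weights $\rho_1\geq\dots\geq\rho_6$ of sum zero such that $x_i\wedge x_j$ occurs in $A$ only if $\rho_i+\rho_j>0$. One of the numbers $\rho_1+\rho_6$, $\rho_2+\rho_5$, $\rho_3+\rho_4$ is non-positive. In the first case $x_6$ does not occur at all, and $\det g\equiv0$. In the other two cases, respectively,
\begin{equation}\label{comp}
A\subset x_1\wedge E+\Lambda^2\langle x_2,x_3,x_4\rangle,\qquad A\subset x_1\wedge E+x_2\wedge E.
\end{equation}

Choose $v$ with $x_1(v)=1$ such that $\iota_v$ is injective on $A$. Subtracting multiples of $x_1$ from the other $x_i$ does not change the spaces in \eqref{comp}, so we may assume $x_i(v)=0$ for $i\geq2$. Put $e^6=x_1$ and $e^\alpha=x_{\alpha+1}$. Then $A$ has a basis
\[
A^\alpha=e^6\wedge e^\alpha+C^\alpha,\qquad \alpha=1,\dots,5,
\]
where all $C^\alpha$ lie in $\Lambda^2\langle e^1,e^2,e^3\rangle$, or all lie in $e^1\wedge\langle e^2,\dots,e^5\rangle$. In either case $C^\alpha\wedge C^\beta=0$. Write $G=\phi$ and $C_\alpha=G_{\alpha\beta}C^\beta$. The metric takes the form \eqref{g23}, and \eqref{main} reduces to $e^\alpha\wedge C_\alpha=0$.

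In the first case this says that $C_4=C_5=0$ and $\tr w=0$. In the second case it says that $s_{\alpha\beta}=s_{\beta\alpha}$ for $\alpha,\beta\geq2$. The entries $s_{\alpha1}$ do not enter $C_\alpha$, so we may take $s$ symmetric. These are the families $g^{(2)}$ and $g^{(3)}$.

The calculations in both cases are reversible, and all elements of the spaces \eqref{comp} have rank at most four. This gives the remaining assertions.
\end{proof}

\begin{theorem}\label{t2}
The variety $\cH_5$ is irreducible of dimension $50$. Its generic point is projectively equivalent to a metric \eqref{can}, for finitely many values of the 14 parameters.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{p2}. Consider pairs $(R,I)$, where $R\in\cV_5$ and $I\subset A$ is an isotropic plane. They form an irreducible variety of dimension $53$. For such a pair
\[
R=c^2+2a_1b_1+2a_2b_2,\qquad I=\langle a_1,a_2\rangle,
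\]
with $c$ determined up to sign modulo $I$. We restrict to the open set where the Pfaffian has three distinct zeros on $\mathbb{P}(I)$. By the normal form of a pencil of two-forms we may then assume
\[
I=\langle d_1,d_2,d_3\rangle=\Big\{\sum x_i\omega_i:\sum x_i=0\Big\}.
\]
The planes $E_i=\langle e^{2i-1},e^{2i}\rangle$ are determined by $I$ up to order. We have $I\wedge\Lambda^2E=\Lambda^4E$, and the symmetric product $I\cdot\Lambda^2E$ has dimension $29$. So for any $c$ the solutions $R\in c^2+I\cdot\Lambda^2E$ of \eqref{main} form an affine space of dimension $14$.

For $\{i,j,k\}=\{1,2,3\}$, let $c_i$ be the component of $c$ in $E_j\wedge E_k$, viewed as a $2\times2$ matrix. Let $Y$ be the set of pairs with $\det c_1=\det c_2=\det c_3=0$. It is irreducible and has codimension at most three.

\medskip
{\bf Step 1: a generic point of $Y$ has the form \eqref{can}.}
The matrices $c_i$ have rank one and single out two independent directions in each $E_i$. Taking these as coordinate directions, we obtain
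\[
c=\gamma_1e^{45}+\gamma_2e^{61}+\gamma_3e^{23}+\kappa\omega \mod I.
\]
The substitutions $e^{2i-1}\mapsto t_ie^{2i-1}$, $e^{2i}\mapsto t_i^{-1}e^{2i}$ make the $\gamma_i$ equal, and a scalar transformation makes them $1$. Now
\[
c\wedge c=2\omega\wedge(f_1+f_2+f_3)+\kappa^2\omega\wedge\omega=\sum_i\left(2d_i\wedge f_{i+1}-\kappa^2d_i\wedge d_i\right).
\]
This gives the solution \eqref{can} with $m_i=0$, $\lambda_i=0$. Since $d_i\wedge m_i=0$ and $\omega_i\wedge\omega_i=0$, the terms $\sum d_im_i$ and $\sum\lambda_i\omega_i^2$ supply the $12+2$ solutions of the homogeneous equation. Finally, the substitution with $t_1=t_2=t_3$ normalises the coefficient of $p^{13}$ in $m_3$.

\medskip
{\bf Step 2: $Y$ dominates $\cV_5$.}
As $\dim Y\geq50$, it suffices to find a point of $Y$ which is isolated in its fibre over $\cV_5$. Take \eqref{can} with generic $\kappa$ and $m_i$. We compute the Jacobian of the three functions $\det c_i$ as $I$ moves and $R$ stays fixed. Dots will denote terms independent of the $m_i$. Let $\mu_i$ be the derivative of $\det$ at $c_i$ in the direction $m_i$; it is a nonzero linear form in $m_i$.

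Two directions of motion are $\delta a=s(a)c$ for $a\in I$, with $\delta c=-\sum s(a_k)b_k$ and $s\in I^*$. The transformation restoring the normal form of $I$ does not involve the $m_i$. Therefore
\[
\delta\det c_i=-\tfrac12s(d_i)\mu_i+\cdots.
\]

The third direction is $\delta a_1=tb_2$, $\delta a_2=-tb_1$, $\delta c=0$. For a suitable $t\neq0$ it reads $\delta(\sum x_i\omega_i)=\sum x_im_i+\cdots$. Its $m$-dependent part is cancelled by the block off-diagonal $\xi\in\mathfrak{gl}(E)$ with $\xi\omega_i=m_j+m_k$. Since $\xi\omega=2\sum m_i$, we get
\[
\delta\det c_i=2\kappa\mu_i+\nu_i+\cdots,
\]
where $\nu_i$ is linear in $m_1,m_2,m_3$ and independent of $\kappa$.

Consider the part of the Jacobian which is cubic in the $m_i$. Its coefficient of $\kappa$ is a nonzero multiple of
\[
\mu_1\mu_2\mu_3\,\det\big(s_1(d_i),\,s_2(d_i),\,1\big)_{i=1,2,3},
\]
where $s_1,s_2$ is a basis of $I^*$. The first two columns span the vectors with zero sum, so this determinant is nonzero. Hence the point is isolated.

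Thus the map from $GL(6)\times\C^{14}$ to $\cV_5$, defined where $R$ has rank five, is dominant. Both sides have dimension $50$, so it is generically finite.
\end{proof}

\subsection{Six- and seven-component cases}

\begin{theorem}\label{t3}
Let $n=6$ or $7$. Take generic $a_1,a_2,a_3,c\in\Lambda^2E$, with $c=0$ if $n=6$. Then the linear system
\begin{equation}\label{lin}
2(a_1\wedge b_1+a_2\wedge b_2+a_3\wedge b_3)=-c\wedge c
\end{equation}
for $b_1,b_2,b_3$ is solvable, and the non-degenerate metrics
\[
g=c^2+2(a_1b_1+a_2b_2+a_3b_3)
\]
obtained in this way are dense in $\cH_n$. The varieties $\cH_6$ and $\cH_7$ are unirational, of dimensions $76$ and $105$. Their generic operators have $27$ and $41$ projective moduli, respectively.
\end{theorem}

\begin{proof}
We first show that $\sum a_i\wedge\Lambda^2E=\Lambda^4E$ for generic $a_i$. One example with $\dim E=8$ suffices, since the case $\dim E=7$ follows by passing to a quotient of $E$.

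Let $E=E_1\oplus\dots\oplus E_4$ with $E_i=\C^2$, and let $\omega_i$ span $\Lambda^2E_i$. Take $a_1=\sum\omega_i$ and $a_2=\sum\lambda_i\omega_i$ with distinct $\lambda_i$. Their products with $E_j\wedge E_k$ span all the spaces $\omega_i\wedge E_j\wedge E_k$.

Their products with the $\omega_i$ span all $\omega_i\wedge\omega_j$. Indeed, a functional $t_{ij}=t_{ji}$ annihilating these products satisfies $\sum_{j\neq i}t_{ij}=\sum_{j\neq i}\lambda_jt_{ij}=0$. Hence
\[
t_{ij}=\frac{\tau_i(\lambda_j-\lambda_i)}{\Pi_i\Pi_j},\qquad \Pi_j=\prod_{k\neq j}(\lambda_j-\lambda_k),
\]
for some constants $\tau_i$. Symmetry forces $\tau_i=-\tau_j$ for all $i\neq j$, so $t=0$.

The quotient of $\Lambda^4E$ by these products is therefore $E_1\otimes\dots\otimes E_4$. Let $a_3=\sum_{i<j}m_{ij}$ with $m_{ij}\in E_i\otimes E_j$. Take $m_{12},m_{13},m_{14}$ nonzero and skew-symmetric, and let $m_{23},m_{24},m_{34}$ be a basis of the symmetric tensors on $\C^2$. A functional on the quotient annihilating $a_3\wedge\Lambda^2E$ has zero contraction with each $m_{ij}$. By the first three it is totally symmetric, and by the last three it vanishes.

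Consequently, the solutions of \eqref{lin} form an affine bundle over an open set of $(a_1,a_2,a_3,c)$. After a constant change of basis in $\C^n$ its total space is an open subset of $Z_n$. Proposition~\ref{p2} gives density, unirationality and the dimensions.

To count moduli, it remains to find one operator with finite stabiliser in $GL(E)$. Take a generic tensor \eqref{sec}. By Example~\ref{ex1}, the identity component of its stabiliser preserves all planes $P_\alpha$. Only finitely many scalars preserve $R$. So it is enough to show that an endomorphism $X$ preserving $n$ generic planes is scalar. By semicontinuity this can be checked on one configuration.

For $n=7$, take the four summands of $(\C^2)^4$, the diagonal, and the plane $\{(z,Bz,B'z,0)\}$, where $B,B'$ generate the algebra of $2\times2$ matrices. Then $X$ acts on each summand by the same matrix, which commutes with $B$ and $B'$.

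For $n=6$, use a basis $x_i,y_i,z$, $i=1,2,3$, and the planes
\[
\langle x_i,y_i\rangle\ (i=1,2,3),\qquad\langle z,x_1\rangle,\qquad\langle z,x_2+y_2\rangle,\qquad\Big\langle z+\sum x_i,\ \sum y_i\Big\rangle.
\]
The line $\langle z\rangle$ is invariant. The first three planes and the last one then give $Xy_i=\lambda y_i$, $Xz=\mu z$, $Xx_i=\mu x_i+\nu y_i$. The remaining two force $\nu=0$ and $\lambda=\mu$.

The numbers of moduli are thus $76-49=27$ and $105-64=41$.
\end{proof}

\subsection{Eight and more components}

We begin with two properties of Example~\ref{ex2}. Let $U=\langle e^k:k\in\mathbb{Z}_8\rangle$.

\begin{proposition}\label{p3}
{\rm(i)} The solutions $\beta_k\in U$ of $\sum c^k\wedge\beta_k=0$ form a space of dimension $9$. They are given by $\beta_k=\iota_vA^{k+4}$ modulo $e^*$, with $v\in V$.

{\rm(ii)} We have $\sum A^k\wedge\Lambda^2E=\Lambda^4E$. Hence $Z_8$ is smooth at the points over $R_8$, and $\cV_8$ has dimension $134$ at $R_8$.
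\end{proposition}

\begin{proof}
Let $\zeta\in\mathbb{F}_9$ satisfy $\zeta^2=\zeta+1$. It has order $8$, and
\[
\zeta+\zeta^3=\zeta^2+\zeta^5=\zeta^6+\zeta^7=1.
\]
Grade $\Lambda U$ by the additive group of $\mathbb{F}_9$, with $\deg e^k=\zeta^k$. Then $\deg c^k=\zeta^k$. We find the span $W$ of the $64$ products $c^k\wedge e^l$ degree by degree.

In degree $0$ the products are those in \eqref{prod}. They form a circulant matrix with symbol
\[
2z-z^2-z^4=-z(z-1)(z^2+z+2).
\]
Among the eighth roots of unity it vanishes only at $z=1$. So these products span the seven-dimensional space of all $\sum t_jT_j$ with $\sum t_j=0$.

In degree $1$ we have
\[
\begin{array}{ll}
c^1\wedge e^3=-2e^{234}-e^{037},&c^6\wedge e^7=e^{037}-e^{457},\\
c^2\wedge e^5=-e^{457}-e^{015},&c^3\wedge e^1=2e^{146}+e^{015},\\
c^7\wedge e^6=2e^{026}+e^{146},&c^4\wedge e^4=2e^{457}+e^{146}-e^{234}.
\end{array}
\]
The first five are independent, and modulo them the last equals $-6e^{234}$. So these products span all six monomials which occur. The shift $k\mapsto k+1$ gives the same result in each nonzero degree.

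Thus $\dim W=7+8\cdot6=55$. This means that $W$ is a hyperplane in $\Lambda^3U$, and that the solution space in (i) has dimension $9$.

Contracting \eqref{main} with $v$ shows that the stated $\beta_k$ are solutions. They vanish only for $v=0$, because $c^k$ does not involve $e^k$ and the $c^k$ have no common kernel in $U^*$. This proves (i).

The space in (ii) contains $e^*\wedge W$. It also contains
\[
A^0\wedge e^{57}+A^2\wedge e^{71}=e^*\wedge(T_5+T_7),
\]
and $T_5+T_7\notin W$. So it contains $e^*\wedge\Lambda^3U$, and then also $W\wedge U$. A nonzero four-vector has at least four independent contractions, so it cannot annihilate $W\wedge U$. Hence $W\wedge U=\Lambda^4U$.

Thus the equations of $Z_8$ have independent differentials, and the dimension of $\cV_8$ at $R_8$ is $288-126-28=134$.
\end{proof}

\begin{theorem}\label{t4}
The variety $\cV_n$ is irreducible if and only if $n\leq7$. For every $n\geq9$ the variety $\cH_n$ of $n$-component operators is reducible.
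\end{theorem}

\begin{proof}
Proposition~\ref{p2} covers $n\leq7$.

\medskip
{\bf The case $n=8$.}
The tensors in $\cV_8$ which lie in $S^2(\Lambda^2U')$ for some hyperplane $U'\subset E$ form a closed subset. It does not contain $R_8$, but it contains $\sum c^kc^{k+4}$. Near the latter point the hyperplane is determined by the tensor. So the subset has dimension at least $8+(8\cdot28-70-28)=134$. By Proposition~\ref{p3}(ii), $\cV_8$ cannot be irreducible.

\medskip
{\bf The case $n\geq9$.}
Write $E=E_0\oplus\langle y_1,\dots,y_{n-8}\rangle$ with $\dim E_0=9$. Regard $R_8$ as a tensor over $E_0$, and now let $A^1,\dots,A^8$ denote an orthonormal basis, so that $R_8=\sum(A^\alpha)^2$. For generic $x_j\in E_0$ the tensor
\[
R=R_8+\sum_{j=1}^{n-8}(x_j\wedge y_j)^2
\]
belongs to $\cH_n$. Indeed, for generic $v$ the $\iota_vA^\alpha$ are independent in $E_0$, and $\iota_v(x_j\wedge y_j)$ has a nonzero $y_j$-component. Generic $x_j$ also have the following properties.
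\begin{itemize}
\item[(A)] Any three of them are independent.
\item[(B)] The $A^\alpha$ remain independent modulo any two of them.
\item[(C)] If $\beta^\alpha\in E_0$ and $\sum A^\alpha\wedge\beta^\alpha\equiv0$ modulo $x_j$, then $\beta^\alpha\equiv\iota_vA^\alpha$ modulo $x_j$ for some $v\in E_0^*$.
\end{itemize}
Property (B) is open, and it holds for the pair $e^*,e^0$, modulo which the $c^k$ are nonzero and have distinct degrees. Property (C) follows from Proposition~\ref{p3}(i) by semicontinuity.

Let $F\subset\cV_n$ consist of the tensors $R'+\sum_{j=1}^{n-8}\pi_j^2$ of the following kind. The $\pi_j$ are arbitrary decomposable forms, and $R'$ belongs to the component of $\cV_8$ through $R_8$, transported to any nine-dimensional subspace of $E$. Then
\begin{equation}\label{dimF}
\dim F\leq134+9(n-8)+(n-8)(2n-1)=n(2n-1)+70-7n.
\end{equation}
We claim that $F$ is dense in a component of $\cV_n$.

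The Zariski tangent space to $Z_n$ at the point $(A^\alpha,x_j\wedge y_j)$ is given by
\begin{equation}\label{tan}
\sum_\alpha A^\alpha\wedge B^\alpha+\sum_jx_j\wedge y_j\wedge C^j=0.
\end{equation}
By Proposition~\ref{p3}(ii), the parameter space of $F$ is smooth at our point. Together with the action of $O(n)$ it produces the following solutions:
\begin{enumerate}
\item $B^\alpha\in\Lambda^2E_0$ with $\sum A^\alpha\wedge B^\alpha=0$, from varying $R'$;
\item $B^\alpha=y_j\wedge\iota_vA^\alpha$, from varying $E_0$;
\item $C^j\in\langle x_j,y_j\rangle\wedge E$, from varying $\pi_j$;
\item infinitesimal rotations of the $n$ forms.
\end{enumerate}
It suffices to show that these span all solutions of \eqref{tan}. Using type 3, remove $y_j$ from $C^j$, and expand \eqref{tan} in the $y$'s.

The coefficient of $y_j\wedge y_l\wedge y_m$ is a linear combination of $x_j,x_l,x_m$. By (A), the $C^j$ have no terms quadratic in $y$.

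The coefficient of $y_j\wedge y_l$ has the form
\[
\sum t^\alpha A^\alpha\pm x_j\wedge\gamma\pm x_l\wedge\gamma',
\]
where $t^\alpha y_j\wedge y_l$, $y_l\wedge\gamma$ and $y_j\wedge\gamma'$ are terms of $B^\alpha$, $C^j$ and $C^l$. By (B), $t^\alpha=0$. Then $\gamma,\gamma'\in\langle x_j,x_l\rangle$. Modulo type 3, what remains is a rotation of the pair $x_j\wedge y_j$, $x_l\wedge y_l$, which we subtract. Now $C^j\in\Lambda^2E_0$.

The coefficient of $y_j$ gives $\sum A^\alpha\wedge\beta^\alpha\pm x_j\wedge C^j=0$, where $y_j\wedge\beta^\alpha$ is a term of $B^\alpha$. By (C), $\beta^\alpha=\iota_vA^\alpha+s^\alpha x_j$. Subtracting a solution of type 2 and rotations of the pairs $A^\alpha$, $x_j\wedge y_j$, we obtain $\beta^\alpha=0$. Then $x_j\wedge C^j=0$, so $C^j$ is of type 3. The rest is of type 1, and the claim is proved.

Suppose now that $\cH_n$ is irreducible. Then it lies in the closure of $F$. For $n\geq11$ this contradicts \eqref{dimF}, since Example~\ref{ex1} provides a family of dimension $n(2n-1)$.

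Let $n=9$ or $10$. For each tensor in $F$ there is a nonzero $v\in V$ such that $\iota_v|_A$ has rank at most $n-8\leq2$: take $v$ annihilating the nine-dimensional subspace. This is a closed condition on $\cV_n$. However, it fails for a generic tensor \eqref{sec}. Any six of the planes $P_\alpha$ span $E$, so a nonzero $v$ annihilates at most five of them. Each of the others contains the nonzero vector $\iota_v(x_\alpha\wedge y_\alpha)$. Any three planes are independent, so $\iota_v|_A$ has rank at least three.

Thus $\cH_n$ is reducible for all $n\geq9$, and so is $\cV_n$.
\end{proof}

\section{Concluding remarks}

We have listed all five-component homogeneous third-order Hamiltonian operators, and described the generic operator for $n=5,6,7$. Theorem~\ref{t4} shows that no single irreducible family can play the same role for $n\geq9$. Several questions remain open.

\begin{itemize}
\item We have not decided whether $\cH_8$ is irreducible. The extra locus used in Theorem~\ref{t4} consists of degenerate metrics, so it gives no operators. A finer version of Proposition~\ref{p1} in nine dimensions would be needed for our method to apply.

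\item For $n=6,7$ we have not listed the special operators which arise only as limits of the family of Theorem~\ref{t3}. For $n=5$ the list is complete, but we have not separated all non-generic orbits inside the three families.

\item Systems of conservation laws which are Hamiltonian with respect to $P$ correspond to solutions of the linear equation $\phi_{\alpha\beta}A^\alpha\wedge z^\beta=0$, $z^\beta\in E$ \cite{FPV3}. The forms \eqref{g1}--\eqref{can} reduce the search for five-component systems of this kind to linear algebra. It would be interesting to find out which of them are integrable.
\end{itemize}

\end{document}
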